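\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\numberwithin{equation}{section}

\begin{document}

\title{The number of bijective set-theoretic solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Yang-Baxter equation, set-theoretic solution, degenerate solution, asymptotic enumeration, typical structure.}
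\subjclass[2020]{Primary: 16T25. Secondary: 05A16, 05D40.}

\begin{abstract}
We count finite bijective set-theoretic solutions of the Yang-Baxter equation, assuming neither non-degeneracy nor involutivity. Up to isomorphism, the number of solutions of size $n$ is asymptotic to $\lfloor n^2/4\rfloor!/(\lfloor n/2\rfloor!\,\lceil n/2\rceil!)$. Almost all of them are involutive and belong to one of two explicit classes. A member of either class is constructed from a partition of the underlying set into two parts and one arbitrary bijection.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation came to algebra from the theory of exactly solvable models in physics. It is a cubic relation for a linear operator on the tensor square of a vector space. Drinfeld~\cite{Dr} suggested looking at those operators that come from mappings of a basis. This leads to the following notion. A \emph{bijective set-theoretic solution of the Yang-Baxter equation} is a set $X$ together with a bijection
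\[
r\colon X^2\to X^2,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),
\]
such that the mappings $r_1=r\times\id$ and $r_2=\id\times r$ of $X^3$ satisfy
\begin{equation}\label{eq:braid}
r_1r_2r_1=r_2r_1r_2.
\end{equation}
It is \emph{involutive} if $r^2=\id$, \emph{square-free} if $r$ fixes all pairs $(x,x)$, and \emph{non-degenerate} if all $\sigma_x$ and $\tau_y$ are permutations of $X$.

\begin{convention}
In what follows, a \emph{solution} is a finite bijective set-theoretic solution. We do \emph{not} assume that it is non-degenerate or involutive. We write $n=|X|$ and $M_n=\lfloor n^2/4\rfloor$. In estimates, $n$ is sufficiently large and the implied constants are absolute.
\end{convention}

Two basic questions about solutions are how many there are and how to construct them. They have mostly been studied for non-degenerate solutions. Etingof, Schedler and Soloviev~\cite{ESS} listed the small involutive ones. Akg\"un, Mereb and Vendramin~\cite{AMV} reached size $10$ in the involutive case and size $8$ in general. The problem of an asymptotic estimate appears in Vendramin's list~\cite{Ven}. Jedli\v cka, Pilitowska and Zamojska-Dzienio~\cite{JPZ} constructed all non-degenerate involutive solutions of multipermutation level~2, bounded their number by $2^{(1/4+o(1))n^2}$, and conjectured the bound $2^{O(n^2)}$ for all non-degenerate involutive solutions. For racks, which give another class of non-degenerate solutions, the number $2^{(1/4+o(1))n^2}$ is due to Blackburn~\cite{B} and to Ashford and Riordan~\cite{AR}, and the typical structure was recently found by Saki and Faghihi~\cite{SF}.

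Less is known without non-degeneracy. Particular families have been constructed and counted, see e.g.\ \cite{Mil1,Mil2}. For the class of all solutions, however, we know of no upper bound with a smaller exponent than the trivial one, $(n^2)!=n^{(2+o(1))n^2}$.

In this paper we answer both questions asymptotically for the class of all solutions. Split $X$ into two parts $A$ and $B$. Let $r$ exchange $A\times B$ with $B\times A$, or else $A\times A$ with $B\times B$, by means of an arbitrary bijection and its inverse, and let $r$ fix the remaining pairs. The result is always a solution, and we call it \emph{standard}. We prove that the proportion of solutions of size $n$ that are not standard is at most $n^{-n/7}$, and that the number of isomorphism classes of solutions of size $n$ is
\[
\bigl(1+O(n^{-2})\bigr)\,\frac{\lfloor n^2/4\rfloor!}{\lfloor n/2\rfloor!\,\lceil n/2\rceil!}
\]
[Theorem~\ref{th:main}]. In particular, almost every solution is involutive and degenerate [Corollary~\ref{cor:main}]. The standard solutions also show that the conjecture of \cite{JPZ} cannot be extended to degenerate solutions. We do not settle the conjecture itself here.

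The construction is elementary and we do not claim it as new. A bijection $A\times B\to B\times A$ is the same thing as a one-vertex $2$-graph in the sense of Kumjian and Pask~\cite{KP}. Higher rank graphs and cube complexes were connected with the Yang-Baxter equation by Yang~\cite{Y} and Vdovina~\cite{Vd}. Our contribution is the proof that there is almost nothing else.

In Section~2 we attach to every $x\in X$ a multiplicity $d(x)$ and we show that it bounds the fibres over $x$ of all products of the mappings $\sigma_y$ [Proposition~\ref{prop:mult}]. The proof combines two known ideas. One is the averaging argument used for synchronizing automata by Friedman~\cite{Fr} and Kari~\cite{Ka}. The other is that braid group symmetry produces spreadable random sequences, see Gohm and K\"ostler~\cite{GK} and Ryll-Nardzewski~\cite{RN}. For involutive solutions the multiplicities are the eigenvalues of the partial trace studied by Lechner, Pennig and Wood~\cite{LPW}.

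In Section~3 we construct solutions from matrices of signs and we describe the solutions all of whose multiplicities exceed $n/3$ [Theorem~\ref{th:binary}]. Section~4 contains the main estimate, an upper bound for the number of solutions in terms of their multiplicities [Theorem~\ref{th:kappa}]. As in \cite{AR}, a random part of the multiplication table is revealed first. Section~5 deals with the solutions for which this bound is too weak. In Section~6 we put the cases together, following the pattern of the enumeration of posets by Kleitman and Rothschild~\cite{KR}. The proofs do not depend on any of the cited results.

\section{Multiplicities}

In this section we measure how far the mappings $\sigma_x$ of a solution are from being permutations.

Let $(X,r)$ be a solution. Then $r^{-1}$ is a solution too, and so is the \emph{mirror image} $r^{\op}$, the conjugate of $r$ by the flip $(x,y)\mapsto(y,x)$. Elements of $X$ are called \emph{letters} and finite sequences of letters are \emph{words}. Two words are \emph{equivalent} if one is obtained from the other by repeatedly applying $r^{\pm1}$ to two adjacent letters. For $w=w_1\cdots w_m$ we put $\sigma_w=\sigma_{w_1}\cdots\sigma_{w_m}$. The first coordinate of \eqref{eq:braid} says that
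\begin{equation}\label{eq:action}
r(x,y)=(u,v)\quad\Rightarrow\quad\sigma_x\sigma_y=\sigma_u\sigma_v,
\end{equation}
so equivalent words have the same $\sigma_w$. Since $r$ is a bijection, for every $S\subseteq X$ we have
\begin{equation}\label{eq:euler}
\sum_{x\in X}|\sigma_x^{-1}(S)|=|r^{-1}(S\times X)|=n|S|.
\end{equation}

\begin{de}
The \emph{head} of a pair $(x,y)$ is $(x,\sigma_x(y))$. We denote by $N(x,u)$ the number of pairs with head $(x,u)$. A pair $(x,y)$ is \emph{left-stable} if $\sigma_x(y)=x$, \emph{right-stable} if $\tau_y(x)=y$, and \emph{fixed} if it is both. We put
\[
B_x=\sigma_x^{-1}(x),\qquad d(x)=|B_x|=N(x,x),
\]
and we call $d(x)$ the \emph{multiplicity} of $x$. The multiplicity of $x$ in the mirror image is $d^{\op}(x)$.
\end{de}

All row sums and column sums of $N$ are equal to $n$. Passing from $r$ to $r^{-1}$ transposes $N$, hence it does not change $d$.

\begin{example}
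In a non-degenerate solution all multiplicities are $1$. In the solution $r=\id$ all of them are $n$.
\end{example}

\begin{lemma}\label{lm:random}
Let $w_1,w_2,\dots$ be independent uniformly distributed letters and let $f_i=\sigma_{w_1\cdots w_{i-1}}(w_i)$.
\begin{enumerate}
\item For all $i<j$ and $a,b\in X$ we have $\PP(f_i=a,\ f_j=b)=N(a,b)/n^2$. In particular, each $f_i$ is uniformly distributed.
\item The matrix $N$ is symmetric, and every $g\colon X\to\mathbb R$ satisfies
\[
\sum_{a,b}N(a,b)g(a)g(b)\geq\Bigl(\sum_a g(a)\Bigr)^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $(i,j)=(1,2)$ this is the definition of $N$. Replacing $(w_k,w_{k+1})$ by its image under $r$ preserves the distribution of the sequence. The new $f_k$ is the old $f_{k+1}$ and, by \eqref{eq:action}, the $f_j$ with $j\neq k,k+1$ do not change. Thus we may lower $i$ step by step to $1$, and then $j$ to $2$, without changing the distribution of $(f_i,f_j)$.

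(2) Put $\beta(g,h)=\E[g(f_1)h(f_2)]$. Let $A_g$ and $A'_g$ be the averages of $g(f_i)$ over $1\le i\le m$ and over $m<i\le 2m$, respectively. By (1), $\E[A_gA'_h]=\beta(g,h)$, and both $\E[A_g^2]$ and $\E[(A'_g)^2]$ tend to $\beta(g,g)$ as $m\to\infty$. Hence $\E[(A_h-A'_h)^2]\to0$ and $\beta(g,h)=\lim\E[A_gA_h]$. This expression is symmetric in $g,h$, and $\E[A_g^2]\geq(\E[A_g])^2=(\frac1n\sum_ag(a))^2$.
\end{proof}

\begin{proposition}\label{prop:mult}
Let $(X,r)$ be a solution.
\begin{enumerate}
\item For every word $w$ and every letter $a$ we have $|\sigma_w^{-1}(a)|\le d(a)$, with equality if $w$ begins with~$a$. In particular, $d(a)\geq1$.
\item If $r(x,y)=(u,v)$, then $d(u)=d(y)$ and $d(v)=d(x)$. The same holds for $d^{\op}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s(a)\geq 1$ be the maximum of $|\sigma_w^{-1}(a)|$ over all words $w$. Since $\sigma_w^{-1}(y)\subseteq\sigma_{xw}^{-1}(\sigma_x(y))$, we have $s(y)\le s(\sigma_x(y))$. By \eqref{eq:euler} the two sides have the same sum over $(x,y)\in X^2$. Therefore
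\begin{equation}\label{eq:s}
s(\sigma_x(y))=s(y)\qquad\text{for all }x,y\in X.
\end{equation}

Fix $a$. Call a word $w$ \emph{full} if $|\sigma_w^{-1}(a)|=s(a)$ and \emph{void} if $\sigma_w^{-1}(a)=\emptyset$. By \eqref{eq:euler}, $|\sigma_w^{-1}(a)|$ is the average of $|\sigma_{wx}^{-1}(a)|$ over $x\in X$. So both properties are kept when letters are appended to $w$. For each letter $y$ choose a word $w^y$ with $|\sigma_{w^y}^{-1}(y)|=s(y)$. If $\sigma_w(y)=a$, then $s(y)=s(a)$ by \eqref{eq:s}, and $ww^y$ is full. The words $w^y$ have bounded length. Consequently, the probability that a random word $w_1\cdots w_m$ is neither full nor void tends to $0$ as $m\to\infty$.

We use the notation of Lemma~\ref{lm:random}. If $f_{m+1}=a$, then $w_1\cdots w_m$ is not void. If this word is full, then so is $w_1\cdots w_{m+1}$, and then $f_{m+2}=a$ has conditional probability $s(a)/n$. Thus
\[
\frac{d(a)}{n^2}=\PP(f_{m+1}=f_{m+2}=a)\longrightarrow\frac1n\cdot\frac{s(a)}n,
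\]
so $s=d$. The one-letter word $a$ is therefore full, and (1) follows. For (2), apply \eqref{eq:s} to $r$, to $r^{-1}$ and to their mirror images.
\end{proof}

Left-stable pairs turn out to be very restricted.

\begin{lemma}\label{lm:stable}
Let $r(x,y)=(x,v)$. Then
\begin{enumerate}
\item $\sigma_y^{-1}(B_x)=B_y$;
\item $\sigma_v(z)=y$ for every $z\in B_y$, and hence $N(v,y)\geq d(y)=d(x)$;
\item if $(x,v)$ is left-stable as well, then $v=y$;
\item for every $z\in B_y$, the pair $(y,z)$ is fixed if and only if $(x,y)$ is fixed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $B_y\subseteq\sigma_y^{-1}(B_x)=\sigma_{xy}^{-1}(x)$, and by Proposition~\ref{prop:mult} both sets have $d(x)$ elements.

(2) Write $r(y,z)=(y,z')$ and $r(v,z')=(s,t)$. Then $r_2r_1r_2(x,y,z)=(x,s,t)$. The triple $r_2r_1(x,y,z)$ begins with $x,\sigma_v(z)$, so \eqref{eq:braid} gives $r(x,\sigma_v(z))=(x,s)$. Let $\hat\sigma$ and $\hat B$ refer to the solution $r^{-1}$. We have $s,v\in\hat B_x$ and $\hat\sigma_s(t)=v$. By (1), applied to $r^{-1}$, we get $t\in\hat B_s$, that is, $\hat\sigma_s(t)=s$. Hence $s=v$, so $r(x,\sigma_v(z))=r(x,y)$ and $\sigma_v(z)=y$.

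(3) Take $z\in B_y$. By (2), $\sigma_v(z)=y\in B_x$. By (1), applied to $(x,v)$, we get $z\in B_v$. So $v=\sigma_v(z)=y$.

(4) By \eqref{eq:braid}, $r_2$ fixes $(x,y,z)$ if and only if $r_1$ fixes $r_2r_1(x,y,z)$. By (2), the latter triple begins with $x,y$.
\end{proof}

A subset $Y\subseteq X$ is \emph{invariant} if, whenever $r(x,y)=(u,v)$, we have $u\in Y\Leftrightarrow y\in Y$ and $v\in Y\Leftrightarrow x\in Y$. In this case $r$ restricts to solutions on $Y$ and on $Z=X\setminus Y$, and it exchanges $Y\times Z$ with $Z\times Y$. For $x\in Y$ we have $B_x\subseteq Y$, so $x$ has the same multiplicity in $Y$ as in $X$. The same is true for $d^{\op}$.

\section{Signed solutions}

We now present a construction of involutive solutions. Then we show that it covers, apart from a small class, all solutions with large multiplicities.

\begin{de}
Let $r$ be a permutation of $X^2$ with $r^2=\id$. Its \emph{sign matrix} is given by $\epsilon(x,y)=1$ if $r$ fixes $(x,y)$, and $\epsilon(x,y)=-1$ otherwise. We say that $r$ is \emph{signed} if $r(y,z)=(u,v)\neq(y,z)$ implies
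\begin{equation}\label{eq:signed}
\epsilon(x,u)=-\epsilon(x,y)\quad\text{and}\quad\epsilon(v,x)=-\epsilon(z,x)\qquad\text{for all }x\in X.
\end{equation}
\end{de}

\begin{proposition}
Every signed permutation is a solution.
\end{proposition}

\begin{proof}
Assign to $w=(x,y,z)$ the two signs $(\epsilon(x,y),\epsilon(y,z))$. If the $i$-th sign is positive, then $r_i$ fixes $w$. If it is negative, then $r_i$ keeps it and changes the other one. For the signs $(+,+)$ both sides of \eqref{eq:braid} fix $w$. For $(-,-)$ we have $r_1r_2r_1(w)=r_1^2(w)=w$, and similarly $r_2r_1r_2(w)=w$. For $(+,-)$ the triple $r_1r_2(w)$ has the signs $(-,+)$, so both sides are equal to $r_1r_2(w)$. The last case is symmetric.
\end{proof}

\begin{de}
Let $\{A,B\}$ be a partition of $X$ into two non-empty parts, and let $r$ be a permutation of $X^2$ with $r^2=\id$. We call $r$ a \emph{standard solution}
\begin{itemize}
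\item \emph{of the first kind}, if $r(A\times B)=B\times A$ and $r$ fixes the pairs in $A^2\cup B^2$;
\item \emph{of the second kind}, if $r(A^2)=B^2$ and $r$ fixes the pairs in $(A\times B)\cup(B\times A)$.
\end{itemize}
\end{de}

Both kinds are clearly signed, so they are indeed solutions. Only the first kind is square-free, and the second kind requires $|A|=|B|$. The partition can be read off from the fixed pairs. Hence the number of standard solutions on a given set of size $n$ is
\begin{equation}\label{eq:En}
E_n=\frac12\sum_{a=1}^{n-1}\binom na\bigl(a(n-a)\bigr)!\;+\;
\begin{cases}\frac12\binom n{n/2}M_n!&\text{if $n$ is even,}\\ 0&\text{if $n$ is odd.}\end{cases}
\end{equation}

\begin{example}
The following tables list $r(x,y)$, in row $x$ and column $y$, for standard solutions of the first and of the second kind with $A=\{0,1\}$ and $B=\{2,3\}$. All multiplicities are $2$.
\[
\begin{array}{c|cccc}
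r&0&1&2&3\\\hline
0&00&01&20&21\\
1&10&11&31&30\\
2&02&03&22&23\\
3&13&12&32&33
\end{array}
\qquad\qquad
\begin{array}{c|cccc}
r&0&1&2&3\\\hline
0&22&33&02&03\\
1&23&32&12&13\\
2&20&21&00&10\\
3&30&31&11&01
\end{array}
\]
\end{example}

\begin{de}
A solution of size $n$ is \emph{binary} if $d(x)>n/3$ and $d^{\op}(x)>n/3$ for all $x\in X$.
\end{de}

\begin{theorem}\label{th:binary}
Every binary solution satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] $r=\id$.
\item[(b)] No pair is fixed, and every pair is left-stable or right-stable.
\item[(c)] The solution is signed, it has $a(n-a)$ two-cycles for some $a$ with $n/3<a<2n/3$, and every letter is the first letter of more than $n/3$ non-fixed pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
If a word equivalent to $w$ begins with $x$, then $|\sigma_w^{-1}(x)|=d(x)>n/3$. So at most two first letters occur in an equivalence class of words. By the mirror argument, at most two last letters occur.

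Suppose $r\ne\id$. By Lemma~\ref{lm:stable}(3), some pair is not left-stable. Take any such pair, say $r(x,y)=(u,v)$ with $u\neq x$. For each $z$, the letters $x$, $u$ and $\sigma_x\sigma_y(z)$ begin words equivalent to $xyz$. Hence
\begin{equation}\label{eq:image}
\sigma_x\sigma_y(X)=\{x,u\}.
\end{equation}
The two fibres have sizes $a=d(x)$ and $n-a=d(u)$, so $n/3<a<2n/3$. By Proposition~\ref{prop:mult}(2), the multiplicity of every letter is the size of the fibre containing it. Thus all multiplicities are below $2n/3$, and the number of left-stable pairs is $a^2+(n-a)^2\geq n^2/2$. Likewise at least $n^2/2$ pairs are right-stable. If no pair is fixed, these two sets are disjoint and we obtain (b).

So let the set $U$ of letters occurring in fixed pairs be non-empty. By Lemma~\ref{lm:stable}(4), if some fixed pair ends with $y$, then all left-stable pairs beginning with $y$ are fixed. By the mirror statement, if some fixed pair begins with $y$, then all right-stable pairs ending with $y$ are fixed. Since $d(y),d^{\op}(y)\geq1$, both conclusions hold for every $y\in U$.

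Let $y\in U$ and let $(y,z)$ be fixed. For every $x$, the mapping $r_1$ fixes the triple $r_2r_1(x,y,z)$, which begins with $\sigma_x(y)$. So $\sigma_x(U)\subseteq U$, and \eqref{eq:euler} gives $\sigma_x^{-1}(U)=U$ for all $x$. Together with the mirror statement, this shows that $U$ is invariant.

Assume that there is a letter $x\notin U$. Take $y\in B_x$ and write $r(x,y)=(x,v)$. Then $v\neq y$, so $u=\sigma_x(v)$ differs from $x$ by Lemma~\ref{lm:stable}(3). By invariance, $v\notin U$ and $u\notin U$. On the other hand, \eqref{eq:image} for the pair $(x,v)$ gives $\emptyset\neq\sigma_x\sigma_v(U)\subseteq U\cap\{x,u\}$, a contradiction.

Hence $U=X$, and every left-stable or right-stable pair is fixed. Along a non-trivial cycle of $r$, both letters therefore change at each step. Each of them takes only two values, so $r^2=\id$. The numerical claims in (c) now follow from the second paragraph.

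It remains to check \eqref{eq:signed}. Let $r(y,z)=(u,v)\neq(y,z)$ and $x\in X$. If $\sigma_x(y)=\sigma_x(u)$, then $\sigma_{xyz}$ is constant by \eqref{eq:image}, contrary to Proposition~\ref{prop:mult}(1). So these two letters differ. They begin words equivalent to $xyz$, and so does $x$. Thus exactly one of them equals $x$, which means that $\epsilon(x,u)=-\epsilon(x,y)$. The other condition is the mirror image of this one.
\end{proof}

\section{Determining sets}

The aim of this section is to bound the number of solutions in terms of the parameter
\begin{equation}\label{eq:kappa}
\kappa(r)=\frac1n\sum_{x\in X}\frac{d(x)}n\Bigl(1-\frac{d(x)}n\Bigr)=\frac14-\frac1n\sum_{x\in X}\Bigl(\frac{d(x)}n-\frac12\Bigr)^2 .
\end{equation}
Note that $\kappa(r^{-1})=\kappa(r)$. We shall find a part of the table of $r$ which determines the rest and which is cheap to write down. We put $\ell=\log n$.

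\begin{de}
A \emph{list system} assigns to each letter $a$ a set $\Lambda(a)\subseteq X$ of size at most $\ell^{17}$. Let $\varphi$ be a partial mapping from $X^2$ to $X^2$. The \emph{weight} of a pair $(x,y)$ in its domain is the number of coordinates of $\varphi(x,y)$ that lie outside $\Lambda(x)\cup\Lambda(y)$. The weight of $\varphi$ is the sum of these weights.
\end{de}

\begin{lemma}\label{lm:encode}
At most $n^W\ell^{O(n^2)}$ partial mappings have weight at most $W$ with respect to some list system.
\end{lemma}

\begin{proof}
There are $2^{O(n^2)}$ choices for the lists and the domain. For each coordinate of each value we either name an element of the two relevant lists or declare that it lies outside them. This gives at most $(2\ell^{17}+1)^{2n^2}$ possibilities. At most $W$ letters remain to be chosen.
\end{proof}

Let $r(x,y)=(u,v)$ and $z\in X$. When we evaluate $r_2r_1r_2$ at $(x,y,z)$, we apply $r$ successively to
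\[
e_1=(y,z),\qquad e_2=(x,\sigma_y(z)),\qquad e_3=(\tau_{\sigma_y(z)}(x),\tau_z(y)).
\]
When we evaluate $r_1r_2r_1$, we apply it to
\[
e_0=(x,y),\qquad e_4=(v,z),\qquad e_5=(u,\sigma_v(z)).
\]
We keep this notation throughout the section. If $f=\sigma_x\sigma_y(z)$, then by \eqref{eq:action}
\begin{equation}\label{eq:heads}
\text{the heads of $e_0$, $e_2$, $e_5$ are $(x,u)$, $(x,f)$, $(u,f)$, respectively.}
\end{equation}

\begin{lemma}\label{lm:five}
If a solution $\tilde r$ on $X$ agrees with $r$ on $e_1,\dots,e_5$, then it agrees with $r$ on $e_0$.
\end{lemma}

\begin{proof}
For $w=(x,y,z)$ we have
\[
\tilde r_1\tilde r_2\tilde r_1(w)=\tilde r_2\tilde r_1\tilde r_2(w)=r_2r_1r_2(w)=r_1r_2r_1(w)=\tilde r_1\tilde r_2r_1(w),
\]
and $\tilde r_1\tilde r_2$ is injective.
\end{proof}

\begin{de}
A pair $(x,y)$ is \emph{rare} if fewer than $n/\ell^{16}$ letters $y'$ satisfy $\tau_{y'}(x)=\tau_y(x)$. Let $e=(x,y)$ have head $(x,u)$ with $u\neq x$. For $f\in X\setminus\{x,u\}$ put
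\[
Z(e,f)=\{z\in X\mid \sigma_x\sigma_y(z)=f\text{ and }(x,\sigma_y(z))\text{ is rare}\}.
\]
We call $f$ a \emph{witness} of $e$ if $|Z(e,f)|\geq n/\ell^9$. We call $e$ \emph{diffuse} if the union of the sets $Z(e,f)$, over those $f\notin\{x,u\}$ that are not witnesses, has at least $n/\ell^2$ elements.
\end{de}

\begin{lemma}\label{lm:sample}
There is a set $H\subseteq X^2$ with $|H|\le 2n^2/\ell$ such that the following holds for every pair $e=(x,y)$ that is not left-stable.
\begin{enumerate}
\item If $e$ is diffuse, then there is $z$ with $e_1,\dots,e_5\in H$.
\item If $f$ is a witness of $e$, then there is $z$ with $\sigma_x\sigma_y(z)=f$ and $e_1,e_3,e_4\in H$.
\item If $d(x)\geq n/\ell^9$, then there is $z$ with $\sigma_x\sigma_y(z)=x$ and $e_1,e_3,e_4\in H$.
\end{enumerate}
Moreover, the same statements hold for the solution $r^{-1}$ and the set $r(H)$.
\end{lemma}

\begin{proof}
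Put each pair into $H$ independently with probability $1/\ell$. Consider an indexed family of $t$ sets, each consisting of at most five pairs, in which every pair occurs at most $\Delta$ times. A greedy choice gives at least $t/(5\Delta)$ disjoint members. So if $t/\Delta\geq\ell^7/5$, then the probability that no member is contained in $H$ is at most $\exp(-\ell^2/25)$.

Fix $e$ and let $z$ vary. The pairs $e_1$ and $e_4$ each determine $z$. Among the letters $z$ with a common $e_3$, the value $\tau_z(y)$ is constant. Since $r$ is injective, the letters $y'=\sigma_y(z)$ are then distinct, and they all have the same $\tau_{y'}(x)$. Hence, among the $z$ for which $e_2$ is rare, each value of $e_3$ occurs fewer than $n/\ell^{16}$ times.

In (2) we let $z$ run over $Z(e,f)$. Then $t\geq n/\ell^9$ and we may take $\Delta=2+n/\ell^{16}$.

In (1) we let $z$ run over the union from the definition of a diffuse pair. By \eqref{eq:heads}, each of $e_2$ and $e_5$ determines $f$, so each of their values occurs fewer than $n/\ell^9$ times. Thus $t\geq n/\ell^2$ and we may take $\Delta=5n/\ell^9$.

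In (3) we let $z$ run over $\sigma_{xy}^{-1}(x)$, which has $d(x)$ elements. Here $r(e_2)=(x,\tau_{\sigma_y(z)}(x))$. So $e_3$ determines $e_2$, then $r(e_1)$, and then $z$. We may take $\Delta=3$.

In all cases $t/\Delta\geq\ell^7/5$. The set $r(H)$ has the same distribution as $H$, and altogether there are $O(n^3)$ requirements. So they all hold with probability $1-o(1)$. Finally, $|H|\le2n^2/\ell$ with probability at least $1/2$.
\end{proof}

Rare pairs are the expensive ones. The next lemma says that a solution cannot have many rare pairs unless they are diffuse or have many witnesses. For a pair $e$ with head $(x,u)$, $u\neq x$, let $D(e)$ be the number of its witnesses plus one. Put $\omega(e)=1$ if $d(u)\geq n/\ell^9$, and $\omega(e)=2$ otherwise.

\begin{lemma}\label{lm:cs}
Let $R$ be the set of rare pairs that are neither left-stable nor diffuse. Then
\[
\sum_{e\in R}\frac{\omega(e)}{\sqrt{D(e)}}\le\Bigl(\sqrt{\kappa(r)}+\frac4\ell\Bigr)n^2 .
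\]
\end{lemma}

\begin{proof}
Put $g(e)=\omega(e)/\sqrt{D(e)}$ for $e\in R$, and $g(e)=0$ otherwise. Choose $(x,y,z)\in X^3$ uniformly at random. The probability that $e_0=(x,y)$ and $e_2=(x,y')$ is $N(y,y')/n^3$. By Lemma~\ref{lm:random}(2), the joint distribution of $(e_0,e_2)$ is symmetric and
\begin{equation}\label{eq:psd}
\E[g(e_0)g(e_2)]\geq\frac1{n^3}\sum_x\Bigl(\sum_yg(x,y)\Bigr)^2\geq\Bigl(\frac1{n^2}\sum_eg(e)\Bigr)^2 .
\end{equation}

Denote by $u(e)$ the first coordinate of $r(e)$. For $e\in R$ let $G(e)$ consist of $u(e)$ and the witnesses of $e$, so that $|G(e)|=D(e)$. Let $\Omega$ be the event
\[
e_0,e_2\in R,\qquad u(e_2)\in G(e_0),\qquad u(e_0)\in G(e_2).
\]
Suppose that $e_0,e_2\in R$ and that $f=u(e_2)$ is not in $G(e_0)$. Then $f\neq x$, because $e_2$ is not left-stable, and $z\in Z(e_0,f)$. Since $e_0$ is not diffuse, this happens with probability at most $1/\ell^2$. Using symmetry and $g\le2$, we see that the complement of $\Omega$ contributes at most $8/\ell^2$ to $\E[g(e_0)g(e_2)]$.

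On $\Omega$ we use the inequality
\[
2g(e_0)g(e_2)\le g(e_0)^2\,\frac{d(u(e_0))}{d(u(e_2))}+g(e_2)^2\,\frac{d(u(e_2))}{d(u(e_0))}.
\]
By symmetry, the two summands have the same expectation on $\Omega$. Given $e_0$, the probability that $u(e_2)$ is a prescribed letter $f$ equals $|\sigma_{xy}^{-1}(f)|/n$, which is at most $d(f)/n$ by Proposition~\ref{prop:mult}. Summing over $f\in G(e_0)$ we obtain
\[
\E[g(e_0)g(e_2)\mathbf 1_\Omega]\le\frac1{n^2}\sum_{e\in R}g(e)^2D(e)\frac{d(u(e))}n=\frac1{n^2}\sum_{e\in R}\omega(e)^2\frac{d(u(e))}n\le\kappa(r)+\frac4{\ell^9}.
\]
The last step holds because, for each letter $u$, exactly $n-d(u)$ pairs with $u(e)=u$ are not left-stable. So the left-hand side of \eqref{eq:psd} is at most $\kappa(r)+16/\ell^2$, and the claim follows.
\end{proof}

\begin{theorem}\label{th:kappa}
For every $\kappa\geq0$, the number of solutions $r$ on a given set of size $n$ with $\kappa(r)\le\kappa$ is at most
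\[
n^{\sqrt\kappa\,n^2}(\log n)^{O(n^2)}.
\]
\end{theorem}

\begin{proof}
Let $r$ be such a solution and let $H$ be as in Lemma~\ref{lm:sample}. Choose a linear order on $X$ uniformly at random. Independently, for each two-element set $\{x,u\}$ with $\max(d(x),d(u))\geq n/\ell^9$, toss a fair coin and \emph{discard} one of $(x,u)$ and $(u,x)$. A pair $e$ with head $(x,u)$, $u\neq x$, is \emph{selected} if
\begin{itemize}
\item $(x,u)$ is not discarded,
\item $e$ is not diffuse for $r$, and $r(e)$ is not diffuse for $r^{-1}$, and
\item no witness of $e$ for $r$, and no witness of $r(e)$ for $r^{-1}$, precedes both $x$ and $u$.
\end{itemize}
Note that the head of $r(e)$ for $r^{-1}$ is $(u,x)$. Let $\Pi$ consist of $H$, all left-stable pairs and all selected pairs.

\vskip 2mm
We first show that $r|_\Pi$ determines $r$. Let $\tilde r$ be a solution that agrees with $r$ on $\Pi$. Call $e$ \emph{known} if $\tilde r(e)=r(e)$, or equivalently, if $\tilde r^{-1}$ and $r^{-1}$ agree on $r(e)$. We prove that all pairs with head $(x,u)$ or $(u,x)$ are known, by induction on the position of the earlier of the two letters $x\neq u$.

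Let $e$ have head $(x,u)$, and suppose that this head is not discarded. If $e$ is selected, it is known. If $e$ is diffuse, it is known by Lemmas~\ref{lm:sample}(1) and~\ref{lm:five}. If $e$ has a witness $f$ preceding $x$ and $u$, take $z$ from Lemma~\ref{lm:sample}(2). Then $e_2$ and $e_5$ are known by \eqref{eq:heads} and the induction hypothesis, so $e$ is known. In the remaining cases we apply the same arguments to $r(e)$ and $r^{-1}$.

Now suppose that $(x,u)$ is discarded. Then $(u,x)$ is not, so all pairs with head $(u,x)$ are known by the previous paragraph. If $d(x)\geq n/\ell^9$, take $z$ from Lemma~\ref{lm:sample}(3). By \eqref{eq:heads}, $e_2$ is left-stable and $e_5$ has head $(u,x)$. Hence $e$ is known. Otherwise $d(u)\geq n/\ell^9$, and we apply the same argument to $r(e)$ and $r^{-1}$. This completes the induction, so $\tilde r=r$.

\vskip 2mm
Next we estimate the weight of $r|_\Pi$. Let $\Lambda(a)$ consist of $a$ and of all letters $b$ for which one of the numbers
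\[
|\{y\mid\tau_y(a)=b\}|,\qquad|\{x\mid\sigma_x(a)=b\}|,\qquad N(b,a)
\]
is at least $n/\ell^{16}$. Each of the three numbers has sum $n$ over $b$, so $|\Lambda(a)|\le1+3\ell^{16}\le\ell^{17}$. The pairs in $H$ have total weight at most $4n^2/\ell$. By Lemma~\ref{lm:stable}(2), a left-stable pair $(x,y)$ with $d(x)\geq n/\ell^{16}$ has weight $0$. There are at most $n^2/\ell^{16}$ other left-stable pairs.

Let $e=(x,y)$ be selected and $r(e)=(u,v)$. Let $R$ and $\hat R$ be the sets from Lemma~\ref{lm:cs} for $r$ and for $r^{-1}$. If $v\notin\Lambda(x)$, then $e\in R$. If $u\notin\Lambda(y)$, then fewer than $n/\ell^{16}$ pairs in $X\times\{y\}$ are mapped into $\{u\}\times X$, so $r(e)\in\hat R$.

A pair $e\in R$ can be selected only if its head is not discarded, and if the earliest of the $D(e)+1$ letters consisting of $x$, $u$ and the witnesses of $e$ is $x$ or $u$. The probability of this is at most
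\[
\frac{\omega(e)}2\cdot\frac2{D(e)+1}\le\frac12\cdot\frac{\omega(e)}{\sqrt{D(e)}}.
\]
The same bound, with $\omega$ and $D$ computed for $r(e)$ and $r^{-1}$, holds when $r(e)\in\hat R$. By Lemma~\ref{lm:cs}, the expected total weight of the selected pairs is at most $(\sqrt\kappa+4/\ell)n^2$.

Thus, for some outcome of the random choices, $r|_\Pi$ has weight at most $\sqrt\kappa\,n^2+O(n^2/\ell)$. Since $r$ is the only solution extending this partial mapping, Lemma~\ref{lm:encode} finishes the proof.
\end{proof}

\section{Binary solutions and their extensions}

Since $M_n!=n^{(1/2+o(1))n^2}$, Theorem~\ref{th:kappa} and \eqref{eq:kappa} leave us with the solutions in which most multiplicities are close to $n/2$. Such a solution has a large binary subsolution. For these solutions the error term of Theorem~\ref{th:kappa} is too big, and we count them more carefully. In this section all solutions are counted on a given set.

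\begin{lemma}\label{lm:nonstandard}
There are at most $2^{O(n)}n^{-n/3}M_n!$ binary solutions of size $n$ that are not standard. In total, there are at most $2^{n+1}M_n!$ binary solutions of size $n$.
\end{lemma}

\begin{proof}
Consider case (b) of Theorem~\ref{th:binary}. If $r(x,y)=(x,v)$, then $N(v,y)>n/3$ by Lemma~\ref{lm:stable}(2), so $v$ is one of at most two letters depending only on $y$. The mirror statement covers the right-stable pairs. So there are at most $(n+1)^{4n}4^{n^2}=2^{O(n^2)}$ such solutions, which is negligible.

We turn to case (c) and fix the sign matrix $\epsilon$. It determines the number $M$ of two-cycles, and $2n^2/9\le M\le M_n$. Suppose that $\epsilon$ divides the non-fixed pairs into $p$ blocks, and the $i$-th block into two halves of size $m_i\geq q=\lceil n/3\rceil$ which $r$ must exchange. Then the number of possible $r$ is at most
\begin{equation}\label{eq:blocks}
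\prod_{i=1}^pm_i!\le(q!)^{p-1}\bigl(M-(p-1)q\bigr)!\le M!\Bigl(\frac{\mathrm eq}M\Bigr)^{(p-1)q}\le M_n!\Bigl(\frac5n\Bigr)^{(p-1)n/3}.
\end{equation}
Here we used the log-convexity of the factorial and the inequality $M!/(M-j)!\geq(M/\mathrm e)^j$.

Put two letters into the same class if their columns in $\epsilon$ agree up to sign, and let $p$ be the number of classes. Sort the non-fixed pairs into blocks by the class of their first letter, and into halves by its column. By \eqref{eq:signed}, $r$ exchanges the two halves of each block, and by (c) each half has more than $n/3$ elements. There are at most $2^{pn}(2p)^n\le4^{pn}$ matrices with $p$ classes. By \eqref{eq:blocks}, the number of solutions with $p\geq2$ is at most
\[
M_n!\sum_{p\geq2}4^{pn}(5/n)^{(p-1)n/3}\le2^{O(n)}n^{-n/3}M_n!.
\]

Let $p=1$. Then $\epsilon(x,y)=\rho(x)\lambda(y)$ for some $\rho,\lambda\colon X\to\{\pm1\}$, and there are at most $4^n$ such matrices. By \eqref{eq:signed}, on the non-fixed pairs $(y,z)$ the solution changes both signs in $(\lambda(y),\rho(z))$. If $\rho=\lambda$ or $\rho=-\lambda$, the solution is therefore standard, of the first or of the second kind.

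Otherwise let $n_{ij}$ be the number of letters with $\lambda=i$ and $\rho=j$. Both $n_{++}+n_{--}$ and $n_{+-}+n_{-+}$ are positive. The numbers of non-fixed pairs with $(\lambda(y),\rho(z))$ equal to $(+,+)$, $(-,-)$, $(+,-)$ and $(-,+)$ are
\[
n_{++}(n_{+-}+n_{-+}),\quad n_{--}(n_{+-}+n_{-+}),\quad n_{++}n_{--}+n_{+-}^2,\quad n_{++}n_{--}+n_{-+}^2 .
\]
The first two are equal, and so are the last two. Hence $n_{++}=n_{--}=s$ and $n_{+-}=n_{-+}=t$ with $s,t\geq1$ and $s+t=n/2$. We get two blocks, with halves of sizes $2st\geq n-2$ and $s^2+t^2\geq n^2/8$. So \eqref{eq:blocks} applies with two blocks, which proves the first claim. The second one follows, since $E_n\le2^nM_n!$.
\end{proof}

\begin{de}
A subset $S$ of a solution is a \emph{base} if, for every letter $a\notin S$, there is $b\in S$ with $r(a,b)\in S^2$. A binary solution of size $n$ is \emph{well generated} if it satisfies condition (c) of Theorem~\ref{th:binary} and has a base of size at most $n/20$.
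\end{de}

\begin{lemma}\label{lm:base}
At most $n^{(1/2-1/250)n^2}$ binary solutions of size $n$ are not well generated.
\end{lemma}

\begin{proof}
We have seen that cases (a) and (b) give $2^{O(n^2)}$ solutions, so we assume (c). Let $K=\lceil\ell^2\rceil$. Call a letter $a$ \emph{rich} if there are $K$ pairwise disjoint sets of the form $T_a(b)=\{b,\sigma_a(b),\tau_b(a)\}$, and \emph{poor} otherwise. Put each letter into a set $S$ independently with probability $1/60$. With probability $1-o(1)$, every rich letter $a$ has some $T_a(b)$ contained in $S$. With probability at least $1/3$ we have $|S|\le n/40$. If both events occur, then $S$ together with the poor letters is a base. So a solution that is not well generated has more than $n/40$ poor letters.

For poor $a$, let $\Lambda(a)$ be the union of a maximal disjoint family of sets $T_a(b)$. For rich $a$, let $\Lambda(a)=\emptyset$. Then $|\Lambda(a)|\le3K$. If $a$ is poor and $b\notin\Lambda(a)$, then some coordinate of $r(a,b)$ lies in $\Lambda(a)$. Hence at least $\frac12\cdot\frac n{40}(\frac n3-3K)$ two-cycles contain a pair of weight at most $1$.

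Choose a pair of least weight from each two-cycle. The restriction of $r$ to these pairs determines $r$, since all pairs outside the two-cycles are fixed. Its weight is at most $2M_n-(1/240-o(1))n^2$. Now apply Lemma~\ref{lm:encode}.
\end{proof}

A solution with a small base has few extensions and few automorphisms.

\begin{lemma}\label{lm:extension}
Let $Y$ be an invariant subset of a solution $(X,r)$ and let $Z=X\setminus Y$. Suppose that the solution on $Y$ is involutive and has a base $S$.
\begin{enumerate}
\item The solution is determined by the restrictions of $r$ to $Y^2$, $Z^2$ and $Z\times S$, together with the restriction of $r^{-1}$ to $Z\times S$.
\item $|\Aut(X,r)|\le n^{|S|+|Z|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a\in Y\setminus S$ and choose $b\in S$ with $r(a,b)\in S^2$. For $z\in Z$, consider the pairs $e_0,\dots,e_5$ of the triple $(z,a,b)$. We have $e_1,e_5\in Y^2$ and $e_2,e_3,e_4\in Z\times S$. By Lemma~\ref{lm:five}, the value $r(z,a)$ is determined. Thus $r$ is determined on $Z\times Y$. Since $r^{-1}=r$ on $Y^2$, the same argument determines $r^{-1}$ on $Z\times Y$, and hence $r$ on $Y\times Z$. This proves (1).

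Since $a$ is the first coordinate of a pair in $r^{-1}(S^2)$, an automorphism is determined by its values on $S\cup Z$. This proves (2).
\end{proof}

\begin{lemma}\label{lm:rigid}
The sum of $|\Aut(X,r)|-1$ over all standard binary solutions of size $n$ is at most $2^{O(n)}n^{-n/6}M_n!$.
\end{lemma}

\begin{proof}
Fix the kind and the partition, in at most $2^n$ ways. This fixes the set $V$ of non-fixed pairs and its two halves, of size $M$ with $2n^2/9\le M\le M_n$. Let $r$ be a uniformly random one of the $M!$ matchings between the halves.

Let $\gamma$ be a permutation of $X$ that moves $s\geq2$ letters. We let it act on pairs coordinatewise, and we bound the probability that it commutes with $r$. We may assume that $\gamma(V)=V$. At least $sn/3$ pairs in $V$ are moved by $\gamma$.

We expose $r$ in $k=\lceil sn/24\rceil$ steps. In each step we choose $e\in V$ with $\gamma(e)\neq e$ such that neither $e$ nor $\gamma(e)$ has been matched yet, and we expose $r(e)$ and $r(\gamma(e))$. A step matches at most four pairs and thus excludes at most eight later choices of $e$. So all $k$ steps can be made. Each exposed value is uniform among at least $M-2k\geq n^2/8$ candidates.

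If $\gamma$ commutes with $r$, then in each step either $r(e)=\gamma(e)$, or the newly exposed value $r(\gamma(e))$ equals $\gamma(r(e))$. Given the previous steps, this has probability at most $16/n^2$. So the expected number of non-trivial automorphisms is at most $\sum_{s\geq2}n^s(4/n)^{sn/12}\le2^{O(n)}n^{-n/6}$.
\end{proof}

\section{Enumeration}

We are ready to count all solutions. Let $b(n)$ denote the number of isomorphism classes of solutions of size $n$.

\begin{theorem}\label{th:main}
We have
\[
b(n)=\bigl(1+O(n^{-2})\bigr)\,\frac{\lfloor n^2/4\rfloor!}{\lfloor n/2\rfloor!\,\lceil n/2\rceil!},
\]
and the number of solutions on a given set of size $n$ is $(1+O(n^{-2}))\binom n{\lfloor n/2\rfloor}\lfloor n^2/4\rfloor!$. For large $n$, under either way of counting, all but a proportion of at most $n^{-n/7}$ of the solutions are standard and have no non-trivial automorphism.
\end{theorem}

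\begin{proof}
Fix a set $X$ of size $n$. Call a solution on $X$ \emph{typical} if it is standard, binary and has no non-trivial automorphism. We shall prove that
\begin{equation}\label{eq:goal}
\sum_{r\text{ not typical}}|\Aut(X,r)|\le n^{-n/7}M_n!.
\end{equation}
For a solution $r$ put
\[
Y=\{x\in X\mid d(x)>n/3\text{ and }d^{\op}(x)>n/3\},\qquad Z=X\setminus Y,\qquad t=|Z|,\qquad m=n-t.
\]
By Proposition~\ref{prop:mult}(2), the set $Y$ is invariant. Restriction to $Y$ preserves multiplicities, so the solution on $Y$ is binary. We distinguish four cases.

\vskip 2mm
\noindent\emph{Case 1: $t\geq n/2000$.} For $r$ or for $r^{\op}$, at least $n/4000$ letters have multiplicity at most $n/3$. By \eqref{eq:kappa}, that solution has $\kappa\le1/4-1/144000$. By Theorem~\ref{th:kappa}, there are at most $n^{(1/2-c)n^2}$ such $r$, for some constant $c>0$.

\vskip 2mm
\noindent\emph{Case 2: $t<n/2000$ and $Y$ is not well generated.} At most $2tn$ pairs lie outside $Y^2$, and each has at most $n^2$ possible images. By Lemma~\ref{lm:base}, the number of such $r$ is at most $2^nn^{(1/2-1/250)n^2}n^{n^2/500}$.

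Since $M_n!=n^{(1/2+o(1))n^2}$ and $|\Aut(X,r)|\le n!$, Cases 1 and 2 contribute at most $n^{-c'n^2}M_n!$ to \eqref{eq:goal}, for some constant $c'>0$.

\vskip 2mm
\noindent\emph{Case 3: $1\le t<n/2000$ and $Y$ is well generated.} There are at most $n^t$ choices for $Z$ and, by Lemma~\ref{lm:nonstandard}, at most $2^{m+1}M_m!$ choices for the solution on $Y$. Fix a base $S$ of the latter with $|S|\le n/20$. By Lemma~\ref{lm:extension}, there are at most $n^{2t^2}n^{4t|S|}\le n^{2t^2+tn/5}$ extensions to $X$, and each of them has at most $n^{n/20+t}$ automorphisms. Furthermore,
\[
M_n-M_m=\sum_{j=m+1}^n\lfloor j/2\rfloor\geq\frac{tm}2\qquad\text{and}\qquad M_m\geq n^{1.9},
\]
so $M_m!\le n^{-0.9tn}M_n!$. The contribution of this case is thus at most
\[
2^{n}M_n!\sum_{1\le t<n/2000}n^{2t+2t^2+tn/5+n/20-0.9tn}\le n^{-n/2}M_n!.
\]

\noindent\emph{Case 4: $t=0$ and $X$ is well generated.} By Lemmas~\ref{lm:nonstandard} and~\ref{lm:extension}(2), the solutions that are not standard contribute at most $2^{O(n)}n^{n/20-n/3}M_n!$. By Lemma~\ref{lm:rigid}, the standard ones with a non-trivial automorphism contribute at most $2^{O(n)}n^{-n/6}M_n!$.

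\vskip 2mm
Adding the four cases we obtain \eqref{eq:goal}. Since $n!\,b(n)=\sum_r|\Aut(X,r)|$, both $n!\,b(n)$ and the number of solutions on $X$ lie between $E_n$ and $E_n+n^{-n/7}M_n!$. As $E_n\geq M_n!$, the statement about proportions follows from \eqref{eq:goal} too.

It remains to evaluate \eqref{eq:En}. For odd $n$, the two middle terms of the sum contribute $\binom n{\lfloor n/2\rfloor}M_n!$. For even $n$, the middle term and the solutions of the second kind contribute half of this quantity each. In all other terms $a(n-a)<M_n$, and each value of $a(n-a)$ occurs at most twice. So these terms add up to at most $\binom n{\lfloor n/2\rfloor}\sum_{j<M_n}j!$. Hence
\[
E_n=\bigl(1+O(1/M_n)\bigr)\binom n{\lfloor n/2\rfloor}M_n!,
\]
which completes the proof.
\end{proof}

\begin{corollary}\label{cor:main}
Count solutions of size $n$ either on a given set or up to isomorphism.
\begin{enumerate}
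\item Almost all solutions are involutive and degenerate. In particular, the formulas of Theorem~\ref{th:main} also count the involutive solutions.
\item The proportion of square-free solutions tends to $1$ along odd $n$ and to $1/2$ along even $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Standard solutions are involutive, and for $n\geq3$ they have a letter of multiplicity at least $2$. They are square-free exactly when they are of the first kind. The contributions of the two kinds were computed at the end of the previous proof.
\end{proof}

The inequality $b(n)\geq E_n/n!$ shows that the main term in Theorem~\ref{th:main} is a lower bound for $b(n)$, for every $n\geq 2$. In Table~\ref{tab:numbers} we compare it with the numbers of non-degenerate solutions computed in \cite{AMV}. Already for $n=8$, the non-degenerate solutions make up less than two percent of all solutions.

\begin{table}[ht]
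\begin{small}
\[
\begin{array}{|r|rrrrr|}\hline
n&4&5&6&7&8\\\hline
\text{non-degenerate involutive}&23&88&595&3456&34530\\
\text{all non-degenerate}&253&3607&100666&4606176&422484010\\\hline
\lfloor n^2/4\rfloor!/(\lfloor n/2\rfloor!\,\lceil n/2\rceil!)&6&60&10080&3326400&36324288000\\\hline
\end{array}
\]
\end{small}
\caption{Isomorphism classes of non-degenerate solutions and the main term of $b(n)$.}
\label{tab:numbers}
\end{table}

\begin{remark}
Bijectivity cannot be dropped from Theorem~\ref{th:main}. Let $0\in Y\subseteq X$. Let $r\colon X^2\to Y^2$ be any mapping that sends every pair with a letter in $Y$ to $(0,0)$. Then both sides of \eqref{eq:braid} are constantly $(0,0,0)$. There are $|Y|^{2(n-|Y|)^2}$ such mappings, which is $n^{(2-o(1))n^2}$ for $|Y|=\lfloor n/\log n\rfloor$.
\end{remark}

The standard solutions show that the exponent $\sqrt\kappa$ in Theorem~\ref{th:kappa} is optimal for $\kappa=1/4$. For smaller positive values we do not know the answer.

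\begin{ques}
For $0<\kappa<1/4$, what is the least $c$ such that there are at most $n^{(c+o(1))n^2}$ solutions $r$ of size $n$ with $\kappa(r)\le\kappa$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{AMV} \"O. Akg\"un, M. Mereb, L. Vendramin, \emph{Enumeration of set-theoretic solutions to the Yang-Baxter equation}, Math. Comp. 91 (2022), 1469--1481.

\bibitem{AR} M. Ashford, O. Riordan, \emph{Counting racks of order $n$}, Electron. J. Combin. 24(2) (2017), P2.32.

\bibitem{B} S. R. Blackburn, \emph{Enumerating finite racks, quandles and kei}, Electron. J. Combin. 20(3) (2013), P43.

\bibitem{Dr} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, in: Quantum Groups, Lecture Notes in Math. 1510, Springer, 1992, 1--8.

\bibitem{ESS} P. Etingof, T. Schedler, A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang-Baxter equation}, Duke Math. J. 100 (1999), 169--209.

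\bibitem{Fr} J. Friedman, \emph{On the road coloring problem}, Proc. Amer. Math. Soc. 110 (1990), 1133--1135.

\bibitem{GK} R. Gohm, C. K\"ostler, \emph{Noncommutative independence from the braid group $\mathbb B_\infty$}, Comm. Math. Phys. 289 (2009), 435--482.

\bibitem{JPZ} P. Jedli\v cka, A. Pilitowska, A. Zamojska-Dzienio, \emph{The construction of multipermutation solutions of the Yang-Baxter equation of level 2}, J. Combin. Theory Ser. A 176 (2020), 105295; arXiv:1901.01471.

\bibitem{Ka} J. Kari, \emph{Synchronizing finite automata on Eulerian digraphs}, Theoret. Comput. Sci. 295 (2003), 223--232.

\bibitem{KR} D. J. Kleitman, B. L. Rothschild, \emph{Asymptotic enumeration of partial orders on a finite set}, Trans. Amer. Math. Soc. 205 (1975), 205--220.

\bibitem{KP} A. Kumjian, D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J. Math. 6 (2000), 1--20.

\bibitem{LPW} G. Lechner, U. Pennig, S. Wood, \emph{Yang-Baxter representations of the infinite symmetric group}, Adv. Math. 355 (2019), 106769.

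\bibitem{Mil1} G. Militaru, \emph{Bipartite solutions of the set-theoretic Yang-Baxter equation}, arXiv:2610.30845.

\bibitem{Mil2} G. Militaru, \emph{Centralizers of maps as automorphism groups of Yang-Baxter solutions}, arXiv:2611.03380.

\bibitem{RN} C. Ryll-Nardzewski, \emph{On stationary sequences of random variables and the de Finetti's equivalence}, Colloq. Math. 4 (1957), 149--156.

\bibitem{SF} A. Saki, U. Faghihi, \emph{Almost all finite racks and quandles are 2-reductive}, arXiv:2611.38186.

\bibitem{Vd} A. Vdovina, \emph{Drinfeld-Manin solutions of the Yang-Baxter equation coming from cube complexes}, Internat. J. Algebra Comput. 31 (2021), 775--788.

\bibitem{Ven} L. Vendramin, \emph{Problems on skew left braces}, Adv. Group Theory Appl. 7 (2019), 15--37.

\bibitem{Y} D. Yang, \emph{The interplay between $k$-graphs and the Yang-Baxter equation}, J. Algebra 451 (2016), 494--525.

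\end{thebibliography}

\end{document}
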